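\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Stabilization of Minkowski--Voronoi complexes]
{A short proof of stabilization for Minkowski--Voronoi 3-dimensional continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
O.~Karpenkov and A.~Ustinov proved that Minkowski--Voronoi complexes stabilize in certain
two-parameter families of rank-1 lattices. We deduce their theorem from one elementary
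statement on lattices containing the vector $(1,1,1)$, without computing any relative minima.
The argument also shows that the complexes are stable from the value $2$ of each parameter on,
and this bound is best possible.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Take an ordinary continued fraction
$$
\frac{N}{b}=[c_1;c_2,\ldots,c_s]
$$
and increase $c_1$ or $c_2$. The fraction changes, but its length does not.

O.~Karpenkov and A.~Ustinov~\cite[Theorem~4.7]{KU} found a three-dimensional counterpart of this
observation. The fraction is replaced by a lattice $\Gamma(a,b,N)$, and the length by the
combinatorial type of its Minkowski--Voronoi complex. Their stabilization theorem says that if
$c_1$ and $c_2$ grow in steps of $a$, separately or together, then this type eventually stops changing.

We give a short proof of that theorem. It rests on the fact that {\it after a rescaling of the
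coordinate axes, a step in either parameter is the same operation $\Delta\mapsto\Delta+1$, and this
operation preserves the complex whenever $\Delta>2$}; see Proposition~\ref{shift} and Theorem~\ref{main}.

\vspace{2mm}

\noindent
{\bf Minkowski--Voronoi continued fractions.}
Relative minima of lattices were used to generalize continued fractions by
G.F.~Voronoi~\cite{Voronoi} and H.~Minkowski~\cite{Minkowski}. Accounts of the subject can be found
in the book~\cite{Karpenkov} and the survey~\cite{Ustinov}.

The only earlier proof of the stabilization theorem known to us is the original
one~\cite[Subsections~4.4--4.6]{KU}. It sorts the relative minima into three types, finds formulas
for the candidates of each type by means of integer parts and continuants, reduces these formulas
modulo $N$, and compares the results asymptotically in two variables. None of these steps is needed below.
We do keep two ideas from~\cite{KU}. One is that the complex is determined by the inequalities
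between coordinates of relative minima. The other is to test relative minima against two particular
short vectors; these are the vectors at which we normalize in Subsection~\ref{conclusion}.

\vspace{2mm}

\noindent
{\bf Periodicity in parametric families.}
T.~Bogart, J.~Goodrick, and K.~Woods~\cite{BGW} proved a general theorem on eventual periodicity in
one-parameter families of sets of integer points. It does not specify the period, and it does not
extend to two parameters. One of its tools is the comparison of numbers by their leading digits in
a variable base, due to S.~Chen, N.~Li, and S.V.~Sam~\cite{CLS}. Step~2 in the proof of
Proposition~\ref{shift} is the simplest instance of such a comparison.

The closest relatives of our argument occur in the study of shifted numerical semigroups, where
consecutive members of a family are compared by an explicit bijection; see R.~Conaway et
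al.~\cite{Conaway}. In particular, J.~Howard and C.~O'Neill~\cite[Section~3]{HO} use a fixed short
vector to confine a part of the Graver basis of a rank two lattice to strips along the coordinate
planes. They then move each strip by a linear map that fixes the small coordinate. The bijection in
Proposition~\ref{shift} is of the same kind. No result of the papers mentioned above is used in our proofs.

\vspace{2mm}

\noindent
{\bf Summary of results.}
\begin{itemize}
\item We prove all three statements of the stabilization theorem, with the thresholds
$t_0=u_0=2$ for every family (Theorem~\ref{main}). The theorem in~\cite{KU} asserts only that
thresholds exist.

\item We show that neither threshold can be lowered in general (Example~\ref{ex}).

\item We extend the theorem from $c_1$ and $c_2$ to all partial quotients (Theorem~\ref{all}).
\end{itemize}

\vspace{2mm}

\noindent
{\bf Organization of the paper.}
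Section~\ref{definitions} recalls the definitions. In Section~\ref{stab} we state and prove the
stabilization theorem. Section~\ref{other}, which is not needed for that proof, treats the
remaining partial quotients.

\section{Basic notions}\label{definitions}

In this section we define the complex and record how to recognize that two complexes are equivalent.
All lattices are of full rank in $\R^3$. The coordinates of a vector $v$ are $v_1,v_2,v_3$, and
angle brackets denote the integer span. We put
$$
e=(1,1,1),\qquad |v|=(|v_1|,|v_2|,|v_3|),\qquad
|\Gamma|=\big\{|v| : v\in\Gamma,\ v\ne0\big\}.
$$

\subsection{Minkowski--Voronoi complex of a lattice}
We order $\R^3_{\ge0}$ coordinatewise and follow~\cite{KU}.

\begin{definition}
The {\it relative minima} of a lattice $\Gamma$ are the minimal elements of $|\Gamma|$.
A finite nonempty set $F$ of relative minima is {\it minimal} if the box
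$$
\Pi(F)=\prod_{i=1}^3\Big[0,\ \max_{x\in F}x_i\Big]
$$
contains no other relative minimum and has no point of $F$ in its interior.
\end{definition}

\begin{definition}
The vertices, edges, and faces of the {\it Minkowski--Voronoi complex} $MV(\Gamma)$ are the minimal
sets with three, two, and one elements respectively. Adjacency is given by inclusion.
Combinatorial equivalence of complexes is written $\approx$.
\end{definition}

\subsection{Comparison of coordinates}

\begin{lemma}\label{compare}
Let $\Gamma$ and $\Gamma'$ be lattices. Let each of the sets $S\subset|\Gamma|\cup\{0\}$ and
$S'\subset|\Gamma'|\cup\{0\}$ contain the origin and all relative minima of its lattice.
Suppose that a bijection $x\mapsto x'$ from $S$ to $S'$ satisfies
$$
\sign(x_i-y_i)=\sign(x_i'-y_i')\qquad\text{for all $x,y\in S$ and $i=1,2,3$}.
$$
Then $MV(\Gamma)\approx MV(\Gamma')$.
\end{lemma}

\begin{proof}
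The bijection fixes the origin, which is the least element of both sets.
Since $\Gamma$ is discrete, every point of $|\Gamma|$ is greater than or equal to some relative minimum.
Hence the relative minima of $\Gamma$ are exactly the minimal elements of $S\setminus\{0\}$, and
likewise for $\Gamma'$. So the bijection matches the relative minima. It also matches the minimal sets,
because membership in $\Pi(F)$ or in its interior is decided by comparing the coordinates of a point
with those of the points of $F\cup\{0\}$.
\end{proof}

Let $p\in\Gamma$ have nonzero coordinates. The {\it normalization of $\Gamma$ at $p$} is the image of
$\Gamma$ under the map
$$
v\mapsto(v_1/p_1,\ v_2/p_2,\ v_3/p_3).
$$
It contains $e$, and by Lemma~\ref{compare} its complex is equivalent to $MV(\Gamma)$.

\section{Theorem on stabilization}\label{stab}

We state the theorem in Subsection~\ref{statement}, prove the key proposition in
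Subsection~\ref{shifts}, and apply it twice in Subsection~\ref{conclusion}.

\subsection{Main result and the plan of its proof}\label{statement}
The rank-1 lattices in question are
$$
\Gamma(a,b,N)=\big\langle(1,a,b),\ (0,N,0),\ (0,0,N)\big\rangle .
$$

\begin{theorem}\label{main}{\bf (Stabilization theorem.)}
Fix integers $a,\alpha\ge1$ and $\beta,\gamma\ge0$. For integers $t,u\ge0$ put
$$
b=\alpha at+\beta,\qquad q=au+\gamma,\qquad N=bq+\alpha,\qquad \Gamma_{t,u}=\Gamma(a,b,N).
$$
Then we have:

\vspace{1mm}
\noindent
{\bf $(t,u)$-stabilization:}
$MV(\Gamma_{t,u})\approx MV(\Gamma_{2,2})$ for all $t\ge2$ and $u\ge2$;

\vspace{1mm}
\noindent
{\bf $t$-stabilization:}
$MV(\Gamma_{t,u})\approx MV(\Gamma_{2,u})$ for all $t\ge2$ and $u\ge0$;

\vspace{1mm}
\noindent
{\bf $u$-stabilization:}
$MV(\Gamma_{t,u})\approx MV(\Gamma_{t,2})$ for all $t\ge0$ and $u\ge2$.
\end{theorem}

\begin{remark}
This contains~\cite[Theorem~4.7]{KU}, with $t_0=u_0=2$ in each statement. In particular, each family
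has at most nine combinatorial types. In~\cite{KU} there are also upper bounds on
$\alpha,\beta,\gamma$, and coprimality conditions which put the relative minima in general position.
The proof below is the same with or without these hypotheses.
\end{remark}

\begin{example}\label{ex}
Let $a=2$, $\alpha=\beta=1$, and $\gamma=0$. Three of the relative minima lie on the axes. The others
are the minimal elements among the points $(x,|2x|_N,|bx|_N)$ with integer $1\le x\le N/2$, where
$|y|_N$ is the distance from $y$ to $N\Z$. They are as follows.
$$
\begin{array}{|c|c|l|}
\hline
(t,u)&(b,N)&\text{relative minima off the axes}\\
\hline
(1,2)&(3,13)&(1,2,3),\ (4,5,1),\ (5,3,2),\ (6,1,5)\\
(2,1)&(5,11)&(1,2,5),\ (2,4,1),\ (4,3,2),\ (5,1,3)\\
\hline
(2,2)&(5,21)&(1,2,5),\ (4,8,1),\ (8,5,2),\ (9,3,3),\ (10,1,8)\\
(3,2)&(7,29)&(1,2,7),\ (4,8,1),\ (12,5,3),\ (13,3,4),\ (14,1,11)\\
(2,3)&(5,31)&(1,2,5),\ (6,12,1),\ (12,7,2),\ (13,5,3),\ (15,1,13)\\
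\hline
\end{array}
$$
The first two complexes have seven faces and the third has eight. So neither threshold in
Theorem~\ref{main} can be lowered. This agrees with the experimental table in~\cite[Subsection~5.3]{KU}.
\end{example}

\noindent
{\bf Strategy of the proof.}
We normalize $\Gamma_{t,u}$ at a vector that does not depend on the parameter being varied.
Every lattice vector then has the form $\lambda e+\Delta w$ with $w\in\Z^3$, where $\Delta$ is this
parameter plus a positive constant. For relative minima one can take $|\lambda|\le1$. If $\Delta>2$,
their coordinates are therefore compared first by $w$ and then by $\lambda$, whatever the value of $\Delta$.

\subsection{Lattices containing the vector $(1,1,1)$}\label{shifts}

\begin{proposition}\label{shift}{\bf (Shift proposition.)}
Let $\rho\in\R$, and let $f,g\in\Z^3$ be such that $e,f,g$ are linearly independent. For real $d>0$ put
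$$
\Lambda(d)=\langle e,\ \rho e+df,\ dg\rangle .
$$
Then $MV(\Lambda(\Delta))\approx MV(\Lambda(\Delta+1))$ for every real $\Delta>2$.
\end{proposition}

\begin{proof}
In this proof $d$ takes only the two values $\Delta$ and $\Delta+1$.
Call a pair $(\lambda,w)\in\R\times\Z^3$ {\it common} if
$$
\lambda e+dw\in\Lambda(d)\qquad\text{for both values of $d$},
$$
and say that it {\it represents} the vector $\lambda e+dw$ of $\Lambda(d)$.
The common pairs form a group containing $(1,0)$, $(\rho,f)$, and $(0,g)$. Hence every vector of
either lattice is represented by a common pair. Let $\Xi$ be the set of common pairs with
$|\lambda|\le1$, and let
$$
S(d)=\big\{\,|\lambda e+dw| : (\lambda,w)\in\Xi\,\big\}.
$$

\vspace{1mm}
\noindent
{\it Step 1. The set $S(d)$ contains the origin and all relative minima of $\Lambda(d)$.}
The origin comes from the pair $(0,0)$. Let $|v|$ be a relative minimum, where $v\in\Lambda(d)$ is
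represented by a common pair $(\lambda,w)$. Since $e\in\Lambda(d)$, we have $|v_i|\le1$ for some $i$.
The pair $(-d,e)$ is common: it represents $0$ in $\Lambda(d)$ and $\pm e$ in the other lattice.
Subtracting $w_i$ times this pair from $(\lambda,w)$, we may assume that $w_i=0$.
Then $\lambda=v_i$, so $(\lambda,w)\in\Xi$.

\vspace{1mm}
\noindent
{\it Step 2. Comparisons of coordinates do not depend on $d$.}
Let $v=\lambda e+dw$ and $\tilde v=\tilde\lambda e+d\tilde w$ be represented by two pairs from $\Xi$.
For each $i$ and either choice of sign,
$$
v_i\pm\tilde v_i=(\lambda\pm\tilde\lambda)+d\,(w_i\pm\tilde w_i),
\qquad\text{where}\quad |\lambda\pm\tilde\lambda|\le2<d .
$$
This number has the sign of the integer $w_i\pm\tilde w_i$ if that integer is nonzero, and the sign of
$\lambda\pm\tilde\lambda$ otherwise. Therefore
$$
\sign\big(|v_i|-|\tilde v_i|\big)=\sign(v_i+\tilde v_i)\,\sign(v_i-\tilde v_i)
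$$
is the same for both values of $d$.

\vspace{1mm}

By Step~2, two pairs from $\Xi$ give the same point of $S(\Delta)$ if and only if they give the same
point of $S(\Delta+1)$. Thus
$$
|\lambda e+\Delta w|\ \longmapsto\ |\lambda e+(\Delta+1)w|,\qquad(\lambda,w)\in\Xi,
$$
is a bijection from $S(\Delta)$ to $S(\Delta+1)$. By Steps~1 and~2, Lemma~\ref{compare} applies to it.
\end{proof}

\subsection{Conclusion of the proof}\label{conclusion}
We now deduce the three statements of Theorem~\ref{main}.

\vspace{2mm}
\noindent
{\it Proof of $u$-stabilization.}
Fix $t$, and hence $b$. If $b=0$, then $N=\alpha$ and the lattice does not depend on $u$.
Otherwise normalize $\Gamma_{t,u}$ at $(1,a,b)$. The basis $(1,a,b)$, $(0,0,N)$, $(0,N,0)$ becomes
$$
e,\qquad \Delta\,(0,0,a),\qquad \Delta\,(0,b,0),
$$
where
$$
\Delta=\frac{N}{ab}=u+\frac{\gamma}{a}+\frac{\alpha}{ab}>u .
$$
Here only $\Delta$ depends on $u$. So Proposition~\ref{shift} gives
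$MV(\Gamma_{t,u})\approx MV(\Gamma_{t,u+1})$ for every $u\ge2$.

\vspace{2mm}
\noindent
{\it Proof of $t$-stabilization.}
Fix $u$, and hence $q$. If $q=0$, then $N=\alpha$ and $b\equiv\beta\pmod N$, so the lattice does not
depend on $t$. Otherwise normalize $\Gamma_{t,u}$ at
$$
(q,aq,-\alpha)=q\,(1,a,b)-(0,0,N).
$$
Since $\frac1q+\frac b\alpha=\frac{N}{\alpha q}$, the basis $(q,aq,-\alpha)$, $(1,a,b)$, $(0,N,0)$ becomes
$$
e,\qquad \frac1q\,e+\Delta\,(0,0,-a),\qquad \Delta\,(0,\alpha,0),
$$
where
$$
\Delta=\frac{N}{a\alpha q}=t+\frac{\beta}{a\alpha}+\frac1{aq}>t .
$$
Here only $\Delta$ depends on $t$. So Proposition~\ref{shift} gives
$MV(\Gamma_{t,u})\approx MV(\Gamma_{t+1,u})$ for every $t\ge2$.

\vspace{2mm}
\noindent
{\it Proof of $(t,u)$-stabilization.}
For $t,u\ge2$ the two statements just proved give
$MV(\Gamma_{t,u})\approx MV(\Gamma_{2,u})\approx MV(\Gamma_{2,2})$.
\qed

\vspace{2mm}
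\noindent
{\bf Example~\ref{ex}, continued.}
To pass from $(t,u)=(2,2)$ to $(3,2)$ we normalize at $(4,8,-1)$, and $\Delta=\frac{21}8$.
The vector $(10,-1,8)$ of $\Gamma(2,5,21)$ becomes $-\frac18e+\frac{21}8(1,0,-3)$.
Replacing $\frac{21}8$ by $\frac{29}8$ and undoing the normalization, we get the vector $(14,-1,11)$ of
$\Gamma(2,7,29)$. These two vectors give the last entries of the third and fourth rows of the table.

\section{A few words about the other partial quotients}\label{other}

If $b>\alpha$, then $N/b=[au+\gamma;\ at+\lfloor\beta/\alpha\rfloor,\ \ldots]$, where the omitted terms
do not depend on $t$ and $u$. The two normalizations of Subsection~\ref{conclusion} are the first two of
a sequence, with one for each partial quotient.

\begin{theorem}\label{all}
Let $a\ge1$ be an integer, let $N>b\ge2$ be relatively prime, and let $N/b=[c_1;c_2,\ldots,c_s]$.
Suppose that $c_j\ge2a$. Let $N'/b'$ be the irreducible fraction obtained on replacing $c_j$ by $c_j+a$.
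Then
$$
MV\big(\Gamma(a,b,N)\big)\approx MV\big(\Gamma(a,b',N')\big).
$$
\end{theorem}

\begin{proof}
Put $q_0=0$, $q_1=1$, $r_0=N$, $r_1=b$, and
$$
q_{i+1}=q_{i-1}+c_iq_i,\qquad r_{i+1}=r_{i-1}-c_ir_i\qquad(1\le i\le s).
$$
Then $r_s=1$, $r_{s+1}=0$, and $N=q_ir_{i-1}+q_{i-1}r_i$ by induction on $i$.
The vectors $P_i=\big(q_i,\,aq_i,\,(-1)^{i-1}r_i\big)$ satisfy
$$
P_0=(0,0,-N),\qquad P_1=(1,a,b),\qquad P_{i+1}=P_{i-1}+c_iP_i .
$$
Hence $P_j$, $P_{j-1}$, $(0,N,0)$ is a basis of $\Gamma(a,b,N)$. After normalization at $P_j$ it becomes
$$
e,\qquad \frac{q_{j-1}}{q_j}\,e+\Delta\,(0,0,-a),\qquad \Delta\,(0,r_j,0),
$$
where
$$
\Delta=\frac{N}{aq_jr_j}=\frac1a\Big(c_j+\frac{q_{j-1}}{q_j}+\frac{r_{j+1}}{r_j}\Big).
$$
The numbers $q_{j-1},q_j$ are determined by $c_1,\ldots,c_{j-1}$, and the numbers $r_j,r_{j+1}$ by
$c_{j+1},\ldots,c_s$. So the only effect of adding $a$ to $c_j$ is to add $1$ to $\Delta$.
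As $b\ge2$, we have $s\ge2$, so at least one of $q_{j-1}$ and $r_{j+1}$ is positive.
Thus $\Delta>2$, and Proposition~\ref{shift} applies.
\end{proof}

\begin{remark}
We have $N'=N+aq_jr_j$, so the operation preserves the condition $\gcd(a,N)=1$.
For $a=2$ the bound $c_j\ge2a$ is sharp, as the fractions $13/3=[4;3]$ and $21/5=[4;5]$ of
Example~\ref{ex} show.
\end{remark}

\begin{corollary}
Fix $a\ge1$ and $s\ge2$. As $N/b>1$ runs over the irreducible fractions whose shortest expansion has
length $s$, the complexes $MV(\Gamma(a,b,N))$ have at most $(3a-1)^s$ combinatorial types.
\end{corollary}

\begin{proof}
By Theorem~\ref{all}, any partial quotient $c_j\ge3a$ can be decreased by $a$ without changing the type.
So every type occurs with $1\le c_j\le3a-1$ for all $j$.
\end{proof}

\end{document}
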